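\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{exemple}[subsection]{Example}

\numberwithin{equation}{subsection}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mU}{{\mathbb U}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Et}{\textbf{\textup{\'Et}}}
\newcommand{\et}{{\textup{\'et}}}
\newcommand{\fet}{{\textup{f\'et}}}
\newcommand{\Top}{{\mathbf{Top}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{{\mathrm{id}}}
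\newcommand{\rH}{{\mathrm H}}
\newcommand{\rL}{{\mathrm L}}
\newcommand{\rR}{{\mathrm R}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\ox}{{\overline{x}}}
\newcommand{\uY}{{\underline{Y}}}
\newcommand{\tE}{{\widetilde{E}}}
\newcommand{\tI}{{\widetilde{I}}}

\begin{document}

\title{The Faltings topos without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{intro1}
This article asks for which morphisms of schemes the higher direct images from the Faltings topos
to the \'etale topos are computed by Galois cohomology.

Let $f\colon Y\to X$ be a morphism of schemes and $E$ its Faltings site, as defined by Abbes and Gros
(\cite{ag} 10.1) following \cite{faltings}. An object $(V\to U)$ of $E$ consists of an \'etale
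$X$-scheme $U$ and a finite \'etale scheme $V$ over $U_Y=U\times_XY$. The topos $\tE$ of sheaves on $E$
comes with a projection $\sigma\colon\tE\to X_\et$. By a {\em coefficient system} we mean an abelian
presheaf $F$ on $E$ whose restriction $F_U$ to the finite \'etale site of $U_Y$ is a sheaf for every $U$.
Let $F^a$ be the associated sheaf on $E$, and let $\cH^q(F)$ be the \'etale sheaf on $X$ associated with
$U\mapsto\rH^q((U_Y)_\fet,F_U)$. There is a canonical morphism (\cite{ag} 10.39)
\begin{equation}\label{intro1a}
c^q_F\colon\cH^q(F)\to\rR^q\sigma_*(F^a).
\end{equation}
We say that $f$ has the {\em comparison property} at a geometric point $\ox$ of $X$ if the stalk of
$c^q_F$ at $\ox$ is bijective for every coefficient system $F$ and every $q\geq0$.

\subsection{}\label{intro2}
Abbes and Gros prove that a {\em coherent} morphism, that is, a quasi-compact and quasi-separated one,
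has the comparison property at every point (\cite{ag} 10.40; \cite{agt} VI.10.40). They pass to the
strict localization $X_{(\ox)}$ and establish an isomorphism
\begin{equation}\label{intro2a}
\rR^q\sigma_*(F^a)_\ox\simeq\rH^q(\uY_\fet,\varphi_\ox(F^a)),\qquad\uY=Y\times_XX_{(\ox)},
\end{equation}
where $\varphi_\ox$ is a certain inverse image functor (\cite{ag} 10.30). The later developments of the
theory known to us, such as \cite{ag2} and \cite{he}, do not weaken the coherence hypothesis of these
theorems. We replace it by the following condition, which involves only the subsets that are both
open and closed, or {\em clopen}.

\begin{defi}\label{intro3}
We say that $f$ is {\em $\pi_0$-compact at $\ox$} if, for every \'etale neighbourhood $U$ of $\ox$ and
every covering of $U_Y$ by clopen subsets, there is a morphism of neighbourhoods $U'\to U$ such that
finitely many of these subsets cover the image of $U'_Y$.
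\end{defi}

This condition is sufficient. It is also necessary, with no assumption on $X$, $Y$ or $f$, if the
comparison property is required to survive the adjunction of variables. For a set $A$, put
$\mA^A=\Spec\mZ[t_a:a\in A]$ and $f_A=f\times\id\colon\mA^A_Y\to\mA^A_X$.

\begin{teo}[cf. \ref{aff4}]\label{mainA}
Let $f\colon Y\to X$ be any morphism of schemes and $\ox$ a geometric point of $X$.
The following conditions are equivalent:
\begin{itemize}
\item[{\rm(i)}] The morphism $f$ is $\pi_0$-compact at $\ox$.
\item[{\rm(ii)}] For every set $A$, the morphism $f_A$ has the comparison property at every geometric
point of $\mA^A_X$ above $\ox$.
\item[{\rm(iii)}] For every set $A$, there is a geometric point of $\mA^A_X$ above $\ox$ at which the
stalk of $c^1_G$ is surjective for every abelian sheaf $G$ on the Faltings site of $f_A$.
\end{itemize}
In particular, if $f$ is $\pi_0$-compact at $\ox$, it has the comparison property at $\ox$.
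\end{teo}

\begin{cor}[cf. \ref{pc3}]\label{mainAcor}
The morphisms \eqref{intro1a} are isomorphisms for all $F$ and $q$ in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $f$ is quasi-compact;
\item[{\rm(ii)}] $Y$ has finitely many irreducible components;
\item[{\rm(iii)}] $X$ is integral and $f$ is flat with quasi-compact generic fibre.
\end{itemize}
\end{cor}

Formula \eqref{intro2a} is false in this generality. It fails for a quasi-compact morphism \eqref{pc5}
and for the N\'eron model of $\mG_m$ over $\mZ$ \eqref{pc6}. A formula that remains true is given
in \ref{pc2}.

\subsection{}\label{intro4}
We next consider $f$ alone, without adjoining variables. Borrowing a term from general topology, we call
$\ox$ a {\em P-point} if, for every \'etale neighbourhood $U$ of $\ox$ and every sequence of \'etale
covering sieves of $U$, some morphism of neighbourhoods $U'\to U$ belongs to all these sieves.
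If $X$ is locally noetherian, $\ox$ is a P-point if and only if $X_{(\ox)}\to X$ is \'etale
\eqref{conv5}. For instance, $\Spec\mZ$, $\Spec\mF_p$ and irreducible varieties of positive dimension
have no P-points.

\begin{teo}[cf. \ref{conv8}]\label{mainB}
Suppose that $\ox$ is not a P-point and that one of the following conditions holds:
\begin{itemize}
\item[{\rm(a)}] $X$ is locally noetherian and $Y$ is \'etale-locally connected {\rm(\cite{ag} 9.7)};
\item[{\rm(b)}] the inverse image in $Y$ of some affine open neighbourhood of $\ox$ is a union of at
most $\aleph_1$ affine open subschemes;
\item[{\rm(c)}] no uncountable regular cardinal is weakly compact in G\"odel's constructible
universe $\rL$.
\end{itemize}
Then the following conditions are equivalent:
\begin{itemize}
\item[{\rm(i)}] The morphism $f$ is $\pi_0$-compact at $\ox$.
\item[{\rm(ii)}] The morphism $f$ has the comparison property at $\ox$.
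\item[{\rm(iii)}] The stalk of $c^0_F$ at $\ox$ is bijective for every coefficient system $F$.
\end{itemize}
\end{teo}

\begin{cor}[cf. \ref{conv9}]\label{mainBcor}
A morphism of locally noetherian schemes $f\colon Y\to X$ has the comparison property at $\ox$ if and
only if either $X_{(\ox)}\to X$ is \'etale, or every \'etale neighbourhood $U$ of $\ox$ admits a morphism
of neighbourhoods $U'\to U$ such that $\pi_0(U'_Y)\to\pi_0(U_Y)$ has finite image.
\end{cor}

\subsection{}\label{intro5}
Both restrictions in \ref{mainB} are needed. At {\em every} P-point, (ii) fails to imply (i)
\eqref{ce2}. If there is a weakly compact cardinal, (ii) fails to imply (i) for a separated
zero-dimensional scheme over $X=\Spec\mF_p$ \eqref{ce3}. On the other hand, (c) is consistent with the
usual axioms, since it holds in $\rL$, cut off at its first weakly compact cardinal if there is one.
Hence the assertion that $\pi_0$-compactness is necessary for {\em all} schemes over $\mF_p$ is
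undecidable, provided weakly compact cardinals are consistent. At the P-points of a scheme that is not
locally noetherian, the only necessary and sufficient condition we prove is the one in \ref{mainA}.

\subsection{}\label{intro6}
In \S\ref{sec-st} we compute the stalks of higher direct images for a generalized covanishing topos.
The main step \eqref{st4} is a pointwise form of a description of covering sieves due to Tsuji
(\cite{ag} 5.9). In \S\ref{sec-pc} we apply this to the Faltings topos. Theorem \ref{mainA} is proved in
\S\ref{sec-aff} and Theorem \ref{mainB} in \S\ref{sec-conv}. Cases (b) and (c) of the latter use the
subadditive colourings of Todor\v{c}evi\'c \cite{tod}, Lambie-Hanson and L\"ucke \cite{ll}, and
Lambie-Hanson and Rinot \cite{lr}. The examples announced in \ref{intro5} occupy \S\ref{sec-ce}.
The idea that square principles and weak compactness govern the cohomology of ordinals is found in the
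work of Bergfalk and Lambie-Hanson \cite{bl}. The use of partition relations to commute derived limits
with countable colimits comes from \cite{bbm,bbmt}.

\section{Notation and conventions}

\subsection{}\label{not1}
We fix a universe $\mU$ containing an infinite set. Schemes, index sets and cardinals belong to $\mU$.
When a site needs to be small, we take sheaves with values in a larger universe. This affects neither
associated sheaves nor cohomology (\cite{sga4} II 3.6 and V 1.9).

\subsection{}\label{not2}
A {\em neighbourhood} of a geometric point $\ox$ of $X$ is an $\ox$-pointed \'etale $X$-scheme $U$; the
marked point is omitted from the notation. A {\em refinement} of $U$ is a morphism of neighbourhoods
$U'\to U$. It suffices to check the condition of \ref{intro3} on a cofinal family of neighbourhoods.

\subsection{}\label{not3}
For a scheme $Z$, we write $Z_\fet$ for the topos of sheaves on the category of finite \'etale
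$Z$-schemes, the coverings being the jointly surjective families. We write $Z^\natural$ for the
underlying set of $Z$ with the topology generated by the clopen subsets. A morphism $Z'\to Z$ induces a
continuous map $Z'^\natural\to Z^\natural$. A finite \'etale morphism is open and closed, so it sends
clopen subsets to clopen subsets and induces an open map $Z'^\natural\to Z^\natural$.

For an object $W$ of a site, for instance an open subset of a space, $\mZ_W$ is the free abelian sheaf
generated by $W$. For a set $T$, $\mZ[T]$ is the free abelian group on $T$.

\subsection{}\label{not4}
We use Cartan's criterion in the following form (\cite{sga4} V 4.3): if the \v{C}ech cohomology of an
abelian sheaf vanishes in positive degrees for all coverings of a pretopology, then the sheaf is acyclic
on every object of the site.

\section{Stalks of higher direct images for a covanishing topos}\label{sec-st}

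\subsection{}\label{st1}
Throughout this section, $I$ is a site with finite limits and $\pi\colon E\to I$ is a fibred site as in
(\cite{ag} 5.1 and 5.32). Thus the fibres $E_i$ are sites with finite limits, and for each $i'\to i$ the
inverse image functor $V\mapsto V_{i'}$ is continuous and left exact. We may suppose $I$ and $E$ small.

A {\em vertical} covering is a covering family of a fibre. A {\em cartesian} covering is a family
$(V_{i_n}\to V)$, where $V$ is an object of $E_i$ and $(i_n\to i)$ is a covering of $I$. Fibre products
exist in $E$, the inclusions of the fibres preserve them, and both kinds of coverings are stable under
base change (\cite{ag} 5.6).

The vertical coverings generate the {\em total} topology, whose topos is denoted by $\Top(E)$. A presheaf
$P$ on $E$ belongs to $\Top(E)$ exactly when its restrictions $P_i$ to the fibres are sheaves, and
$P\mapsto P_i$ is an exact functor $\Top(E)\to\tE_i$ (\cite{ag} 5.4 and 7.1). The vertical and cartesian
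coverings together generate the {\em covanishing} topology. We denote its topos by $\tE$ and its
associated sheaf functor by $P\mapsto P^a$. If $e_i$ is the final object of $E_i$, the functor
$i\mapsto e_i$ defines a morphism of topoi $\sigma\colon\tE\to\tI$.

\subsection{}\label{st2}
Let $F$ be an abelian sheaf of $\Top(E)$. Choose injective resolutions $F\to J^\bullet$ in $\Top(E)$ and
$F^a\to K^\bullet$ in $\tE$. Since $(J^\bullet)^a$ is a resolution of $F^a$, the morphism $F\to F^a$
extends to a morphism of complexes of presheaves
\begin{equation}\label{st2a}
u\colon J^\bullet\to K^\bullet.
\end{equation}
Vertical coverings are coverings for both topologies. Hence {\em the $J^n$ and the $K^n$ have no
\v{C}ech cohomology in positive degrees for any vertical covering}. By \ref{not4}, $J^\bullet_i$ is a
resolution of $F_i$ by sheaves that are acyclic on every object $V$ of $E_i$. So $u(V)$ induces maps,
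functorial in $V$,
\begin{equation}\label{st2b}
\rH^q(V,F_i)\to\rH^q(V,F^a),
\end{equation}
from cohomology in $\tE_i$ to cohomology in $\tE$.

Let $\beta_i\colon\tE_{/\sigma^*(i)}\to\tE_i$ be the canonical morphism (\cite{ag} 5.39). The complex
$K^\bullet_i$ represents $\rR\beta_{i*}(F^a|\sigma^*(i))$, and $u$ represents the composite
$F_i\to(F^a)_i\to\rR\beta_{i*}(F^a|\sigma^*(i))$. Thus \eqref{st2b} is the map induced by
$F_i\to(F^a)_i$ followed by the edge map of the Cartan--Leray spectral sequence. Let $\cH^q(F)$ be the
sheaf on $I$ associated with $i\mapsto\rH^q(\tE_i,F_i)$. Taking $V=e_i$, we obtain a morphism
$c^q_F\colon\cH^q(F)\to\rR^q\sigma_*(F^a)$. For the Faltings site, it is the morphism \eqref{intro1a}.

\subsection{}\label{st3}
Let $x$ be a point of $\tI$ and $\cC$ the cofiltered category of its neighbourhoods in $I$, that is, of
the pairs $(i,\xi)$ with $\xi$ in the stalk $i_x$ (\cite{sga4} IV 6.8.2). We use the language
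of \ref{not2} and consider the following condition:
\begin{itemize}
\item[$({\rm K}_x)$] For every neighbourhood $i$ of $x$ and every covering $(V_a\to V)_{a\in A}$ of $E_i$,
there are a refinement $i'\to i$ and a finite subset $B\subset A$ such that
$((V_a)_{i'}\to V_{i'})_{a\in B}$ is a covering of $E_{i'}$.
\end{itemize}

\begin{lem}\label{st4}
Assume $({\rm K}_x)$. Let $V$ be an object of $E_i$ and $R$ a sieve of $V$ that is covering for the
covanishing topology. Then for every $\xi\in i_x$, there are a refinement $i'$ of $(i,\xi)$ and a finite
vertical covering $(V_a\to V_{i'})$ such that all the composites $V_a\to V$ belong to $R$.
\end{lem}

Let $\cJ(V)$ be the set of sieves of $V$ that satisfy the conclusion. It contains the sieves generated
by vertical coverings, by $({\rm K}_x)$. It contains those generated by cartesian coverings, because a
covering of $i$ is surjective on stalks at $x$. It is therefore enough to show that $\cJ$ is a topology.
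The maximal sieve belongs to $\cJ(V)$.

Let $R\in\cJ(V)$, let $W\to V$ be a morphism above $j\to i$, and let $\zeta\in j_x$. Choose $i'$ and
$(V_a\to V_{i'})$ for the image of $\zeta$ in $i_x$. Then $j'=j\times_ii'$ is a refinement of
$(j,\zeta)$. The base change of $(V_a\to V_{i'})$ by $W_{j'}\to V_{i'}$ is a finite vertical covering of
$W_{j'}$ whose members belong to $R\times_VW$. Hence $R\times_VW\in\cJ(W)$.

Finally, let $R\in\cJ(V)$ and let $R'$ be a sieve of $V$ such that $R'\times_VW\in\cJ(W)$ for every
$W\to V$ in $R$. Given $\xi$, choose $i'$ and $(V_a\to V_{i'})$ for $R$. For each $a$, there are a
refinement $i_a\to i'$ and a finite vertical covering $(V_{ab}\to(V_a)_{i_a})_b$ whose members belong
to $R'$. The $i_a$ are finite in number, so they have a common refinement $i''$ over $i'$. Then
$((V_{ab})_{i''}\to V_{i''})_{a,b}$ is a finite vertical covering whose members belong to $R'$.
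Hence $R'\in\cJ(V)$.

\subsection{}\label{st5}
Let $E_x$ be the inductive limit of the categories $E_i$ over $\cC^\circ$. It is obtained from
$E\times_I\cC$ by inverting the cartesian morphisms (\cite{sga4} VI 6.3). Each of its objects comes from
some $E_i$, and for $V,W$ in $E_i$ we have
\[
\Hom_{E_x}(V,W)=\varinjlim_{i'\to i}\Hom_{E_{i'}}(V_{i'},W_{i'}),
\]
the limit being over the refinements of $i$. Since $\cC$ is cofiltered, every finite commutative diagram
of $E_x$ comes from a single $E_i$. It follows that $E_x$ has finite limits, that the functors
$E_i\to E_x$ preserve them, and that the families isomorphic to images of {\em finite} vertical coverings
form a pretopology on $E_x$. Let $\tE_x$ be the corresponding topos.

For an abelian presheaf $P$ on $E$, the formula
\begin{equation}\label{st5a}
P_x(V)=\varinjlim_{i'\to i}P(V_{i'})
\end{equation}
defines a presheaf on $E\times_I\cC$ that sends cartesian morphisms to isomorphisms, hence a presheaf
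on $E_x$. The functor $P\mapsto P_x$ is exact on presheaves.

\begin{lem}\label{st6}
Let $P$ be an abelian presheaf on $E$.
\begin{itemize}
\item[{\rm(i)}] If $P$ belongs to $\Top(E)$, then $P_x$ is a sheaf. If moreover $P$ has no \v{C}ech
cohomology in positive degrees for any vertical covering, then $P_x$ is acyclic.
\item[{\rm(ii)}] If $({\rm K}_x)$ holds and $P^a=0$, the sheaf associated with $P_x$ is zero.
\end{itemize}
\end{lem}

(i) Filtered colimits commute with finite products. So the augmented \v{C}ech complex of $P_x$ for the
image of a finite covering $(V_a\to V)$ of $E_i$ is the filtered colimit of the augmented \v{C}ech
complexes of $P$ for the coverings $((V_a)_{i'}\to V_{i'})$. Both assertions follow, the second
by \ref{not4}.

(ii) A section of $P_x$ is represented by a section $s\in P(V)$, where $V$ lies over a neighbourhood
$i$. This section vanishes on a covering sieve of $V$. By \ref{st4}, it vanishes on a finite vertical
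covering of some $V_{i'}$, and the image of this covering in $E_x$ covers $V$.

\begin{teo}\label{st7}
Assume $({\rm K}_x)$. For every abelian sheaf $F$ of $\Top(E)$ and every $q\geq0$, the stalk of $c^q_F$
at $x$ is bijective, and there is a canonical isomorphism
\begin{equation}\label{st7a}
\rR^q\sigma_*(F^a)_x\simeq\rH^q(\tE_x,F_x).
\end{equation}
\end{teo}

Consider the kernel and cokernel presheaves of $F\to F^a$, and the cohomology presheaves of the augmented
complexes $F\to J^\bullet$ and $F^a\to K^\bullet$ of \ref{st2}. They all have zero associated sheaf
in $\tE$. By \ref{st6}(ii), they are killed by the exact functor that sends $P$ to the sheaf associated
with $P_x$. In view of \ref{st6}(i), it follows that $F_x\to(F^a)_x$ is an isomorphism of sheaves and that
$u_x\colon J^\bullet_x\to K^\bullet_x$ is a morphism between two acyclic resolutions of $F_x$.
On global sections, $u_x$ is the morphism
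\[
\varinjlim_{i\in\cC^\circ}J^\bullet(e_i)\to\varinjlim_{i\in\cC^\circ}K^\bullet(e_i).
\]
This morphism is therefore a quasi-isomorphism, and both complexes compute $\rH^*(\tE_x,F_x)$.
By \ref{st2}, it induces in degree $q$ the stalk of $c^q_F$ at $x$.

\begin{rema}\label{st8}
Suppose that $\cC$ has an initial object $i_0$. Then the stalk of $c^q_F$ at $x$ is bijective even if
$({\rm K}_x)$ fails. Indeed, finiteness of the coverings was used only to find common refinements and to
commute products with colimits over $\cC^\circ$. Here $i_0$ refines every neighbourhood, and such a
colimit is evaluation at $i_0$. So \ref{st3}--\ref{st7} remain valid if arbitrary vertical coverings are
allowed in place of finite ones. Condition $({\rm K}_x)$ then becomes vacuous, and $E_x$ becomes the
site $E_{i_0}$.
\end{rema}

\section{\texorpdfstring{$\pi_0$}{pi0}-compact morphisms}\label{sec-pc}

\subsection{}\label{pc1}
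From now on, $f\colon Y\to X$ is a morphism of schemes, $\ox$ is a geometric point of $X$, and
$E\to\Et_{/X}$ is the Faltings fibred site of $f$. Its fibre over $U$ is the finite \'etale site of
$U_Y$, with final object $(U_Y\to U)$. The coefficient systems are the abelian sheaves of $\Top(E)$.
We shall use two facts from \cite{ag}. The functor $(V\to U)\mapsto V$ defines a morphism of topoi
$\Psi\colon Y_\et\to\tE$ (\cite{ag} 10.7). The localization of the site $E$ at an object $(V\to U)$ is
the Faltings site of the morphism $V\to U$ (\cite{ag} 10.14).

\begin{teo}\label{pc2}
\begin{itemize}
\item[{\rm(i)}] If $f$ is $\pi_0$-compact at $\ox$, it has the comparison property at $\ox$, and
$\rR^q\sigma_*(F^a)_\ox\simeq\rH^q(\tE_\ox,F_\ox)$ for every coefficient system $F$ and every $q\geq0$.
\item[{\rm(ii)}] If $X_{(\ox)}\to X$ is \'etale, $f$ has the comparison property at $\ox$.
\end{itemize}
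\end{teo}

(i) By \ref{st7}, it suffices to verify $({\rm K}_\ox)$. Let $U$ be a neighbourhood of $\ox$, let
$p\colon V\to U_Y$ be finite \'etale, and let $(p_a\colon V_a\to V)_{a\in A}$ be a vertical covering.
For a finite subset $B\subset A$, put
\[
W_B=U_Y\smallsetminus p\Big(V\smallsetminus\bigcup_{a\in B}p_a(V_a)\Big).
\]
This is a clopen subset, because $p$ and the $p_a$ are finite \'etale. The $W_B$ increase with $B$, and
they cover $U_Y$ since the fibres of $p$ are finite. By hypothesis, there is a refinement $U'$ such that
$U'_Y$ maps into a single $W_B$. The family $(V_a\times_UU'\to V\times_UU')_{a\in B}$ is then jointly
surjective.

(ii) In this case $X_{(\ox)}$ is an initial neighbourhood of $\ox$, and \ref{st8} applies.

\begin{prop}\label{pc3}
Suppose that there is a morphism $Y'\to Y$ whose image contains the generic points of all irreducible
components of $Y$ and such that $Y'\to X$ is quasi-compact. Then $f$ is $\pi_0$-compact at every
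geometric point, and all the morphisms \eqref{intro1a} are isomorphisms.
\end{prop}

Let $U$ be an affine scheme \'etale over $X$. The image of $U\times_XY'$ in $U_Y$ is quasi-compact. It
contains the generic points of the irreducible components of $U_Y$, because $U_Y\to Y$ is flat. Given a
clopen covering of $U_Y$, finitely many members cover this image. Their union is closed, hence equal
to $U_Y$. The last assertion follows from \ref{pc2}(i), since isomorphisms in $X_\et$ are detected on
geometric stalks.

Corollary \ref{mainAcor} is obtained by taking for $Y'$ respectively $Y$, the sum of the generic points
of the irreducible components of $Y$, and the generic fibre of $f$.

\begin{rema}\label{pc4}
If $f$ is coherent, $E_\ox$ is the finite \'etale site of $\uY$ (\cite{ag} 11.8) and
$F_\ox=\varphi_\ox(F^a)$ (\cite{ag} 10.37), so \ref{pc2}(i) gives back \eqref{intro2a}. The next two
examples show that \eqref{intro2a} needs both halves of the coherence hypothesis. In both, each $F_U$ is
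the constant sheaf $\mZ/2$. Hence so are $F^a$ and $\varphi_\ox(F^a)$.
\end{rema}

\begin{exemple}\label{pc5}
Let $k$ be an algebraically closed field and $X$ the spectrum of the ring of eventually constant
sequences in $k$. Its underlying space is the one-point compactification $\mN\cup\{\infty\}$. Let $Y$ be
the union of two copies of $X$ glued along $\mN$. The projection $f\colon Y\to X$ is quasi-compact.
At $\ox=\infty$ we have $X_{(\ox)}=\Spec k$, and the open subsets $[n,\infty]$ are cofinal among the
neighbourhoods. A locally constant function on the inverse image of $[n,\infty]$ is constant on that of
$[m,\infty]$ for large $m$. So $\sigma_*(\mZ/2)_\ox=\mZ/2$ by \ref{pc3}. But $\uY$ consists of two
points, and $\rH^0(\uY_\fet,\mZ/2)=(\mZ/2)^2$.
\end{exemple}

\begin{exemple}\label{pc6}
Let $X=\Spec\mZ$, let $\ox=\Spec\overline{\mQ}$, and let $Y$ be the locally of finite type N\'eron model
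of $\mG_{m,\mQ}=\Spec\mQ[t^{\pm1}]$ (\cite{blr} 10.1). It is smooth and separated over $X$, and it is the
union of the open subschemes $\Spec\mZ[(t/r)^{\pm1}]$ for $r\in\mQ^\times$. By \ref{pc3},
$\rR^1\sigma_*(\mZ/2)_\ox$ is the colimit over $U$ of the groups of \'etale double covers of $U_Y$.

Let $U$ be a connected neighbourhood with function field $K$. The scheme $U_Y$ is normal and integral,
with function field $K(t)$. An \'etale double cover of $U_Y$ is given on $\mG_{m,K}$ by a square root of
$bt^e$, with $b\in K^\times$ and $e\in\{0,1\}$. Let $v$ be the valuation of a closed point of $U$, lying
above a prime $p$. For each $m\in\mZ$, the fibre at this point of the chart $r=p^m$ is a divisor of
$U_Y$, along which $bt^e$ has valuation $v(b)+em$. The cover is unramified along these divisors, so all
these integers are even and $e=0$. By normality, the cover splits over any connected refinement of $U$
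whose function field contains $\sqrt b$. Thus $\rR^1\sigma_*(\mZ/2)_\ox=0$, whereas
$\uY=\mG_{m,\overline{\mQ}}$ and $\rH^1(\uY_\fet,\mZ/2)=\mZ/2$.
\end{exemple}

\section{Base change to affine spaces}\label{sec-aff}

\begin{lem}\label{aff1}
Let $A$ be a set and $\ox'$ a geometric point of $\mA^A_X$ above $\ox$. Every neighbourhood of $\ox'$ has
a refinement of the form $T\times\mA^{A\smallsetminus B}$, where $B\subset A$ is finite, $T$ is \'etale
over $\mA^B_U$ for some neighbourhood $U$ of $\ox$, and $T\to U$ is surjective with geometrically
connected fibres.
\end{lem}

We may suppose that $X$ and the given neighbourhood are affine. The latter is then of the form
$T_0\times\mA^{A\smallsetminus B}$, with $B$ finite and $T_0$ affine and \'etale over $\mA^B_X$
(\cite{ega4} 8.8.2 and 17.7.8). Let $k$ be the residue field of $X_{(\ox)}$, which is separably closed.
The connected component of $T_0\times_X\Spec k$ that contains the image of $\ox'$ is smooth and non-empty,
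so it has a $k$-point. By smoothness, this point lifts to a section over $X_{(\ox)}$, which extends to a
section $s$ of $T_0\times_XU\to U$ for some neighbourhood $U$ of $\ox$. Let $T$ be the union of the
connected components of the fibres of $T_0\times_XU\to U$ that meet $s$. It is open
(\cite{ega4} 15.6.5) and contains the image of $\ox'$. Its fibres are connected and have rational points,
so they are geometrically connected.

\begin{prop}\label{aff2}
If $f$ is $\pi_0$-compact at $\ox$, then $f_A$ is $\pi_0$-compact at every geometric point $\ox'$ of
$\mA^A_X$ above $\ox$.
\end{prop}

It is enough to consider a neighbourhood $U'=T\times\mA^{A\smallsetminus B}$ as in \ref{aff1}. Its base
change by $f_A$ is $U'_Y=U'\times_XY$. The projection $U'_Y\to U_Y$ is open and surjective, with connected
fibres. So every clopen subset of $U'_Y$ is the inverse image of a clopen subset of $U_Y$, and every
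clopen covering of $U'_Y$ comes from one of $U_Y$. If $U_1\to U$ is a refinement as in \ref{intro3} for
the latter covering, then $U'\times_UU_1\to U'$ is one for the former.

\begin{lem}\label{aff3}
Suppose that the stalk of $c^1_G$ at $\ox$ is surjective for every abelian sheaf $G$ of $\tE$. Let $U$ be
an affine neighbourhood of $\ox$, let $(W_a)_a$ be a clopen covering of $U_Y$, and for each $a$ let
$(U_{ab})_b$ be a Zariski open covering of $U$. Put $W_{ab}=W_a\cap(U_{ab})_Y$. Then there is a refinement
$U'\to U$ such that $U'_Y$ is covered by clopen subsets each of which maps into some $W_{ab}$.
\end{lem}

Let $j\colon\tE_{/\sigma^*(U)}\to\tE$ be the localization morphism. Its source is the Faltings topos of
$U_Y\to U$, and the stalks of $c^1_G$ and $c^1_{j^*G}$ at $\ox$ coincide. The diagonal is open and closed
in $U\times_XU$, so every abelian sheaf $G'$ of $\tE_{/\sigma^*(U)}$ is a direct summand of $j^*j_!G'$.
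The hypothesis is therefore inherited by $U_Y\to U$, and we may suppose $U=X$.

The objects $(W_{ab}\to U_{ab})$ cover the final object of $E$, since they are obtained from a vertical
covering followed by cartesian ones. This gives an exact sequence of abelian sheaves of $\tE$
\[
0\to G\to\bigoplus_{a,b}\mZ_{(W_{ab}\to U_{ab})}\to\mZ\to0.
\]
By hypothesis, there is a neighbourhood $U'$ over which the boundary of $1$ comes from
$\rH^1((U'_Y)_\fet,G_{U'})$. This boundary then vanishes on each member $(V\to U')$ of some vertical
covering of $(U'_Y\to U')$. So $1$ lifts to a section of the middle term over $(V\to U')$.

Applying $\Psi^*$, we get a section $(s_{ab})$ over $V$ of the sheaf $\bigoplus\mZ_{W_{ab}}$ of $Y_\et$,
whose components add up to $1$ at each point. Each $s_{ab}$ is a locally constant function on $V$ that
vanishes outside the inverse image of $W_{ab}$. The subsets $\{s_{ab}\neq0\}$ are clopen and cover $V$.
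As $V$ varies, their images in $U'_Y$ form the required covering.

\subsection{}\label{aff4}
We now prove Theorem \ref{mainA}. The implication (i)$\Rightarrow$(ii) follows from \ref{aff2} and
\ref{pc2}(i), and (ii)$\Rightarrow$(iii) is clear.

Assume (iii). Let $U$ be an affine neighbourhood of $\ox$ and $(W_a)_{a\in A}$ a clopen covering
of $U_Y$. Let $\ox'$ be the point given by (iii) for this set $A$. We apply \ref{aff3} to the morphism
$f_A$, the neighbourhood $\mA^A_U$ of $\ox'$, the clopen subsets $W_a\times\mA^A$, and the open subsets
$U_{ab}=\{t_a\neq b\}$ for $b\in\{0,1\}$. Its conclusion is preserved by further refinement. By \ref{aff1},
we may thus suppose that $U'=T\times\mA^{A\smallsetminus B}$, with $B$ finite and $T$ \'etale
over $\mA^B_U$.

A clopen subset of $U'_Y$ is a union of fibres of $U'_Y\to T\times_XY$. If it is non-empty, it meets
$\{t_a=b\}$ for all $a\notin B$ and all $b$. Consequently $U'_Y$ maps into $\bigcup_{a\in B}W_a$. The
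image $U_1$ of the smooth morphism $T\to U$ is an open neighbourhood of $\ox$, and $U'_Y\to(U_1)_Y$ is
surjective. Hence $(U_1)_Y\subset\bigcup_{a\in B}W_a$, which proves (i).

\begin{exemple}\label{aff5}
Even for sheaves, and without adjoining variables, some hypothesis on $f$ is needed. Let $X=\Spec\mZ$, let
$p_0,p_1,\dots$ be the prime numbers, and let $Y$ be the sum of copies $W_n$ of $X$, $n\in\mN$. Put
$U_{nb}=X\smallsetminus\{p_{2n+b}\}$ for $b\in\{0,1\}$. A connected neighbourhood $U'$ satisfying the
conclusion of \ref{aff3} would miss infinitely many primes, which is impossible. So at every geometric
point of $X$, the stalk of $c^1_G$ fails to be surjective for some abelian sheaf $G$.
\end{exemple}

\section{\texorpdfstring{Necessity of $\pi_0$-compactness}{Necessity of pi0-compactness}}\label{sec-conv}

\subsection{}\label{conv1}
Let $U$ be an \'etale $X$-scheme and $M$ an abelian sheaf on the space $(U_Y)^\natural$ \eqref{not3}. For
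a morphism $g\colon U'\to U$ of $\Et_{/X}$ and a finite \'etale $U'_Y$-scheme $V$, let $M^g(V)$ be the
group of global sections of the inverse image of $M$ on $V^\natural$. Its elements are the continuous
maps over $(U_Y)^\natural$ from $V^\natural$ to the \'etal\'e space of $M$.

The presheaf $M^g$ is a sheaf of $(U'_Y)_\fet$. Indeed, let $(V_a\to V)$ be a covering. Two points of
$V_a$ and $V_b$ with the same image in $V$ come from a point of $V_a\times_VV_b$, so compatible maps on
the $V_a$ descend to a map on the set $V$. This map is continuous because
$\coprod V_a^\natural\to V^\natural$ is an open surjection.

\begin{prop}\label{conv2}
Suppose that $\ox$ is not a P-point and that the stalk of $c^0_F$ at $\ox$ is bijective for every
coefficient system $F$. Let $U$ be a neighbourhood of $\ox$, let $M_0\to M_1\to\cdots$ be a sequence of
abelian sheaves on $(U_Y)^\natural$ with colimit $M_\infty$, and let $s$ be a global section
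of $M_\infty$. Then there are a refinement $t\colon U'\to U$ and an integer $n$ such that the image of $s$
in $M^t_\infty(U'_Y)$ lifts to $M^t_n(U'_Y)$.
\end{prop}

After refining $U$, we can find covering sieves $R_0\supset R_1\supset\cdots$ of $U$, with $R_0$ maximal,
such that no refinement of $U$ belongs to all of them. For a morphism $g\colon U'\to U$ of $\Et_{/X}$, put
\[
n(g)=\sup\{n:g\in R_n\}\in\mN\cup\{\infty\}.
\]
We have $n(gh)\geq n(g)$, and $n(t)$ is finite for every refinement $t$. Define presheaves on $E$ by
\[
P(V\to U')=\bigoplus_{g\in\Hom_X(U',U)}M^g_{n(g)}(V),\qquad
Q(V\to U')=\bigoplus_{g\in\Hom_X(U',U)}M^g_\infty(V).
\]
Restriction along a morphism above $h\colon U''\to U'$ sends the summand of index $g$ to the summand of
index $gh$.

We claim that the natural morphism $P\to Q$ induces an isomorphism $P^a\simeq Q^a$. Given an element of
$M^g_\infty(V)$, we can cover $V$ by clopen subsets on each of which it lifts to some $M^g_n$ with $n$
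finite. This is a vertical covering. On such a subset, take the cartesian covering defined by the sieve
of those $h$ for which $gh\in R_n$. There $n(gh)\geq n$, so the element lifts to $P$. Likewise, an element
of the kernel of $M^g_{n(g)}(V)\to M^g_\infty(V)$, with $n(g)$ finite, dies in some $M^g_n$ on each member
of a clopen covering of $V$. It then dies in $P$ on the corresponding cartesian coverings. This proves the
claim.

Let $F$ and $G$ be the coefficient systems obtained from $P$ and $Q$ by taking associated sheaves on each
fibre. By (\cite{ag} 5.17), $F^a=P^a$ and $G^a=Q^a$. The hypothesis, applied to $F$ and to $G$, shows that
$\cH^0(F)_\ox\to\cH^0(G)_\ox$ is bijective. Place $s$ in the summand of index $\id_U$ of $Q(U_Y\to U)$.
There is then a refinement $t\colon U'\to U$ such that the restriction of $s$ lifts to a global section
of $F_{U'}$. Now $F_{U'}\to G_{U'}$ is the direct sum of the morphisms of sheaves
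$M^g_{n(g)}\to M^g_\infty$. Projecting onto the summand of index $t$ gives the proposition, with $n=n(t)$.

\begin{cor}\label{conv3}
Under the hypotheses of \ref{conv2} on $f$ and $\ox$, let $U$ be a neighbourhood of $\ox$ and
$O_0\subset O_1\subset\cdots$ an open covering of $(U_Y)^\natural$. Then there is a refinement $U'$ such
that $U'_Y$ maps into some $O_n$.
\end{cor}

Take $M_n=\mZ_{O_n}$, $M_\infty=\mZ$ and $s=1$.

\begin{lem}\label{conv4}
Let $Z$ be a noetherian scheme and $z$ a point of $Z$. A family of subsets of $Z$ that is not locally
finite at $z$ has a countable subfamily that is not locally finite at $z$.
\end{lem}

We first check that an increasing family $(C_\alpha)_{\alpha<\omega_1}$ of closed subsets of $Z$ is
eventually constant; this is a special case of a theorem of Bass \cite{bass}. Let $C_\alpha^h$ be the set
of points of $C_\alpha$ whose local ring in $Z$ has dimension $\leq h$. Suppose that $C_\alpha^{h-1}$ is
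constant for $\alpha\geq\alpha_0$. For such $\alpha$, a point of $C^h_\alpha\smallsetminus C_{\alpha_0}$
has no proper generization in $C_\alpha$, since such a generization would lie in the closed set
$C_{\alpha_0}$. So the sets $C^h_\alpha\smallsetminus C_{\alpha_0}$ are finite. They increase with
$\alpha<\omega_1$, hence are eventually constant. By induction, $(C^h_\alpha)_\alpha$ is eventually
constant for each $h$. The same then holds for $C_\alpha=\bigcup_hC^h_\alpha$.

It follows that every subset of $Z$ has a countable dense subset, for otherwise transfinite recursion
would produce a strictly increasing family $(C_\alpha)_{\alpha<\omega_1}$. Now consider a family as in the
statement. If $z$ lies in the closure of infinitely many members, choose a countably infinite set of them.
If not, discard the finitely many members whose closure contains $z$. Then $z$ lies in the closure of the
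union of the others, hence in the closure of the union of countably many of them. These form the required
subfamily.

\begin{prop}\label{conv5}
Suppose that $X$ is locally noetherian. Then $\ox$ is a P-point if and only if $X_{(\ox)}\to X$
is \'etale.
\end{prop}

If $X_{(\ox)}\to X$ is \'etale, then $X_{(\ox)}$ is an initial neighbourhood, and it belongs to every
covering sieve of every neighbourhood. Conversely, suppose that $\ox$ is a P-point.

Let $U$ be an affine neighbourhood and $u\in U$ the image of $\ox$. The set of closed points of $U$ is
locally finite at $u$. Otherwise, by \ref{conv4}, there would be a countable set $T$ of closed points
meeting every open neighbourhood of $u$ in an infinite set. No refinement of $U$ could then belong to all
the sieves generated by the coverings $\{U\smallsetminus\{z\},U\smallsetminus\{z'\}\}$, for $z\neq z'$
in $T$. Hence $u$ has an affine open neighbourhood $U_1\subset U$ containing no closed point of $U$ other
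than possibly $u$. For the same reason, it has an affine open neighbourhood $U_2\subset U_1$ containing no
closed point of $U_1$ other than possibly $u$.

Suppose that $U_2$ has a closed point $z\neq u$. The closure of $z$ in $U$ does not contain $u$. It has
dimension $\leq1$, because it is noetherian and its generic point is open (\cite{kap} Theorem 146). So the
proper specializations of $z$ in $U$ are closed points different from $u$, and they lie outside $U_1$.
Thus $z$ is closed in $U_1$, contrary to the choice of $U_2$. Therefore $U_2$ is local, with closed
point $u$.

Such local neighbourhoods are thus cofinal. Their rings form a filtered family of subrings of the ring of
$X_{(\ox)}$, whose union is the whole ring. If $X_{(\ox)}\to X$ is not \'etale, there is a strictly
increasing sequence $B_0\subset B_1\subset\cdots$ of these subrings. Each $\Spec B_n\to\Spec B_0$ is an
\'etale covering. So there is a local neighbourhood $\Spec B$ refining $\Spec B_0$ such that
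$\Hom_{B_0}(B_n,B)$ is non-empty for all $n$. These sets of algebra homomorphisms are finite, so we can
choose compatible homomorphisms $B_n\to B$. They are \'etale, and they are local because the maximal ideal
of $B_0$ generates that of $B_n$. By faithful flatness, $B_n$ is the equalizer of
$B\rightrightarrows B\otimes_{B_n}B$. The kernels of the surjections
$B\otimes_{B_0}B\to B\otimes_{B_n}B$ form an increasing sequence of ideals in a noetherian ring.
Hence $B_n=B_{n+1}$ for large $n$, a contradiction.

\subsection{}\label{conv6}
Let $\lambda$ be an uncountable regular cardinal. A function $\chi(\alpha,\beta)\in\mN$, defined for
$\alpha<\beta<\lambda$, is a {\em subadditive colouring} if for all $\alpha<\beta<\gamma$,
\begin{equation}\label{conv6a}
\chi(\alpha,\gamma)\leq\max(\chi(\alpha,\beta),\chi(\beta,\gamma)),\qquad
\chi(\alpha,\beta)\leq\max(\chi(\alpha,\gamma),\chi(\beta,\gamma)).
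\end{equation}
It is {\em unbounded} if it is unbounded on the pairs from every cofinal subset of $\lambda$. We shall use
the following results of set theory.
\begin{itemize}
\item[(i)] If $\lambda=\aleph_1$, or if $\lambda$ is not weakly compact in $\rL$, then $\lambda$ carries
an unbounded subadditive colouring. In both cases the principle $\square(\lambda)$ holds: trivially in the
first, and by a theorem of Jensen and Todor\v{c}evi\'c in the second (\cite{tod} (1.10)). This principle
yields the colouring (\cite{ll} 3.4 and \cite{lr} 4.3).
\item[(ii)] If $\lambda$ is weakly compact and $r\geq1$, every map from the $r$-element subsets of
$\lambda$ to $\mN$ is constant on the $r$-element subsets of some set of cardinality $\lambda$
(\cite{kan} 7.8). In particular, $\lambda$ carries no unbounded colouring.
\item[(iii)] A measurable cardinal is weakly compact. If no cardinal $\leq\lambda$ is measurable, every
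countably complete ultrafilter on a set of cardinality $\leq\lambda$ is principal
(\cite{jech} Chapter 10).
\end{itemize}

\begin{prop}\label{conv7}
Keep the hypotheses of \ref{conv2} on $f$ and $\ox$. Let $\lambda$ be an uncountable regular cardinal
such that every uncountable regular cardinal $\leq\lambda$ carries an unbounded subadditive colouring.
Let $U$ be a neighbourhood of $\ox$ and $(O_\alpha)_{\alpha<\lambda}$ an increasing open covering of
$(U_Y)^\natural$. Then $U$ has a refinement whose base change to $Y$ maps into some $O_\alpha$.
\end{prop}

Fix an unbounded subadditive colouring $\chi$ on $\lambda$. For $n\in\mN$, write $\beta\preceq_n\gamma$ if
$\beta=\gamma$, or if $\beta<\gamma$ and $\chi(\beta,\gamma)\leq n$. Let $T_n(\alpha)$ be the quotient of
the interval $[\alpha,\lambda)$ by the equivalence relation that $\preceq_n$ generates on it. For
$\alpha\leq\alpha'$ there is a natural map $T_n(\alpha')\to T_n(\alpha)$. We claim that
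\begin{equation}\label{conv7a}
\varprojlim_{\alpha<\lambda}T_n(\alpha)=\emptyset.
\end{equation}
For $\gamma\geq\alpha$, let $r(\gamma)$ be the least $\beta\geq\alpha$ with $\beta\preceq_n\gamma$. By
\eqref{conv6a}, $\gamma\preceq_n\gamma'$ implies $r(\gamma)=r(\gamma')$. So the least element $\beta$ of a
class satisfies $\beta\preceq_n\gamma$ for every $\gamma$ in that class. Given an element of the limit,
let $\beta_\alpha\geq\alpha$ be the least element of its component in $T_n(\alpha)$. Then
$\beta_\alpha\preceq_n\beta_{\alpha'}$ for all $\alpha\leq\alpha'$. So $\chi\leq n$ on a cofinal set,
which is excluded.

Let $M_n$ be the quotient of the sheaf $\bigoplus_{\beta<\lambda}\mZ_{O_\beta}\,e_\beta$ on
$(U_Y)^\natural$ by the relations $e_\beta=e_\gamma$ on $O_\beta$, for $\beta\preceq_n\gamma$. For
$y\in U_Y$, let $\ell(y)$ be the least $\alpha$ with $y\in O_\alpha$. The stalk of $M_n$ at $y$ is
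$\mZ[T_n(\ell(y))]$. Hence the sum of the coefficients identifies $\varinjlim_nM_n$ with $\mZ$. By
\ref{conv2}, there are a refinement $t\colon U'\to U$, an integer $n$ and a section $s\in M^t_n(U'_Y)$
that lifts $1$.

We also write $\ell$ for the induced function on $U'_Y$. The set
$Z_\alpha=\{z\in U'_Y:\ell(z)\geq\alpha\}$ is closed in $(U'_Y)^\natural$. For $z\in Z_\alpha$, let
$s_\alpha(z)$ be the image of the germ $s(z)\in\mZ[T_n(\ell(z))]$ in $\mZ[T_n(\alpha)]$. Near $z$, the
section $s$ is a fixed finite linear combination of the $e_\beta$ with $\beta\geq\ell(z)$. So the map
\[
s_\alpha\colon Z_\alpha\to\mZ[T_n(\alpha)]
\]
is locally constant for the topology induced by $(U'_Y)^\natural$.

Suppose that the proposition fails. Then every $Z_\alpha$ meets the image of $U''_Y$ for every refinement
$U''\to U'$. Choose an ultrafilter $\cU$ on the set $U'_Y$ that contains all the $Z_\alpha$ and all these
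images. Let $\cU_\alpha$ be the image under $s_\alpha$ of the trace of $\cU$ on $Z_\alpha$. Suppose that
$\mZ[T_n(\alpha)]$ is the union of subsets $\Sigma_0\subset\Sigma_1\subset\cdots$. The sets
\[
(U'_Y\smallsetminus Z_\alpha)\cup s_\alpha^{-1}(\Sigma_k),\qquad k\in\mN,
\]
form an increasing open covering of $(U'_Y)^\natural$. By \ref{conv3}, one of them belongs to $\cU$, so
some $\Sigma_k$ belongs to $\cU_\alpha$. Thus the ultrafilter $\cU_\alpha$ is countably complete. By
\ref{conv6}(ii) and (iii), it is principal. In other words, $s_\alpha$ takes a constant value $m_\alpha$
on some member of $\cU$.

Any two members of $\cU$ meet, so $m_{\alpha'}$ maps to $m_\alpha$ for $\alpha\leq\alpha'$. The
coefficients of $m_\alpha$ add up to $1$, so its support $S_\alpha\subset T_n(\alpha)$ is finite and
non-empty. The image of $S_{\alpha'}$ contains $S_\alpha$. The cardinality of $S_\alpha$ is therefore
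non-decreasing in $\alpha$, and it is eventually constant because $\lambda$ has uncountable cofinality.
From then on, the transition maps induce bijections $S_{\alpha'}\to S_\alpha$. This contradicts
\eqref{conv7a}.

\subsection{}\label{conv8}
We now prove Theorem \ref{mainB}. By \ref{pc2}(i), only (iii)$\Rightarrow$(i) remains to be shown. So we
may assume the hypotheses of \ref{conv2}.

In case (a), let $U$ be an affine neighbourhood and $u\in U$ the image of $\ox$. The connected components
of $U_Y$ are clopen. Suppose that the family of their images in $U$ is not locally finite at $u$.
By \ref{conv4}, the same is true for a sequence $D_0,D_1,\dots$ of distinct components. Apply \ref{conv3}
to the sets $O_n=U_Y\smallsetminus\bigcup_{m\geq n}D_m$. The image in $U$ of the resulting refinement is
an open neighbourhood of $u$ that meets the images of only finitely many $D_m$, a contradiction. So $u$
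has an open neighbourhood $U'$ such that $U'_Y$ is contained in finitely many components of $U_Y$. Each
component lies in a single member of any given clopen covering, and (i) follows.

In cases (b) and (c), we prove the conclusion of \ref{intro3} for all $U$ by induction on the cardinality
$\nu$ of the clopen covering, with the restriction $\nu\leq\aleph_1$ in case (b). There is nothing to prove
if $\nu$ is finite. Otherwise let $\lambda$ be the cofinality of $\nu$, and write the covering as an
increasing union of $\lambda$ subfamilies of cardinality $<\nu$. By \ref{conv3} if $\lambda=\aleph_0$, and
by \ref{conv6}(i) and \ref{conv7} if $\lambda>\aleph_0$, one of these subfamilies covers the image of
$U'_Y$ for some refinement $U'$. The induction hypothesis applies to its inverse image in $U'_Y$. This
settles case (c). In case (b), $U_Y$ is a union of at most $\aleph_1$ affine open subschemes for a cofinal
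family of neighbourhoods $U$. Every clopen covering of such a $U_Y$ has a subcovering of cardinality
$\leq\aleph_1$, and (i) follows again.

\subsection{}\label{conv9}
We deduce Corollary \ref{mainBcor}. If $X_{(\ox)}\to X$ is \'etale, the comparison property holds by
\ref{pc2}(ii). Otherwise $\ox$ is not a P-point \eqref{conv5}. A locally noetherian scheme is
\'etale-locally connected (\cite{ag} 9.7.3), so case (a) of \ref{mainB} applies. The connected components
of $U_Y$ form a clopen covering that refines all others. Hence $\pi_0$-compactness at $\ox$ is the stated
condition on $\pi_0$.

\section{\texorpdfstring{The comparison property without $\pi_0$-compactness}
{The comparison property without pi0-compactness}}\label{sec-ce}

\subsection{}\label{ce1}
Let $F$ be a coefficient system and $C^\bullet$ the cone of the morphism \eqref{st2a}. We have $C^s=0$ for
$s<-1$, and the augmented \v{C}ech complex of each $C^s$ is exact for every vertical covering. For a clopen
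subset $Y'\subset Y$ and an \'etale $X$-scheme $U$, put
\[
C^\bullet(Y',U)=C^\bullet(U\times_XY'\to U).
\]
The stalks at $\ox$ of all the $c^q_F$ are bijective if and only if $\varinjlim_UC^\bullet(Y,U)$ is
acyclic, the limit being over the neighbourhoods of $\ox$. By \ref{pc1}, the maps \eqref{st2b} for the
objects $(U\times_XY'\to U)$ are those that define the comparison morphisms for $Y'\to X$ and the
restriction of $F$. So by \ref{pc3}, {\em if $Y'\to X$ is quasi-compact, the complex
$\varinjlim_UC^\bullet(Y',U)$ is acyclic at every geometric point of $X$}.

\begin{prop}\label{ce2}
Let $Y$ be the sum of copies $Y_n$ of $X$, $n\in\mN$. The projection $f\colon Y\to X$ is not
$\pi_0$-compact at $\ox$. It has the comparison property at $\ox$ if and only if $\ox$ is a P-point.
\end{prop}

The first assertion is shown by the covering $(Y_n)$. If $\ox$ is not a P-point, the comparison property
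therefore fails, by case (b) of \ref{mainB}. Suppose that $\ox$ is a P-point, and let $U$ be a
neighbourhood. We have $C^\bullet(Y,U)=\prod_nC^\bullet(Y_n,U)$. So a cohomology class of this complex is
a sequence of classes $z_n\in\rH^q(C^\bullet(Y_n,U))$. By \ref{ce1}, the germ of $z_n$ at every geometric
point of $U$ is zero. Hence the morphisms $U'\to U$ that kill $z_n$ form a covering sieve. A refinement of
$U$ belonging to all these sieves kills the class $(z_n)$.

\begin{prop}\label{ce3}
Let $\lambda$ be a weakly compact cardinal and $X=\Spec\mF_p$. Let $Y$ be the set of ordinals $<\lambda$,
with the order topology and the sheaf of locally constant $\mF_p$-valued functions. Then $Y$ is a separated
zero-dimensional scheme, and $Y\to X$ has the comparison property but is not $\pi_0$-compact.
\end{prop}

The subsets $Y_\alpha=[0,\alpha]$ are clopen and profinite, so they are zero-dimensional affine schemes.
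They form an increasing covering of $Y$, which is therefore a separated scheme. This covering has no finite
subcovering, even after a finite extension of $\mF_p$.

The neighbourhoods $U_n=\Spec\mF_{p^{n!}}$ are cofinal. For a cofinal subset $S\subset\lambda$, let
$D_n(S)$ be the total complex of the \v{C}ech double complex
\[
D_n(S)^{r,s}=\prod_{\underline\alpha\in S^{r+1}}C^s(Y_{\min\underline\alpha},U_n),
\qquad r\geq0,\ s\geq-1.
\]
By \ref{ce1}, the augmentation $C^\bullet(Y,U_n)\to D_n(S)$ is a quasi-isomorphism. It is compatible with
increasing $n$ and with shrinking $S$.

Let $z\in\rH^q(C^\bullet(Y,U_n))$. We show by induction on $r$ that, after increasing $n$ and shrinking
$S$, the class $z$ is represented by a cocycle of $D_n(S)$ whose components of \v{C}ech degree $<r$ vanish.
This is trivial for $r=0$. Given such a cocycle for $r$, its component of \v{C}ech degree $r$ is a family
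of cocycles $z_{\underline\alpha}$ of the complexes $C^\bullet(Y_{\min\underline\alpha},U_n)$. By
\ref{ce1}, each $z_{\underline\alpha}$ becomes a coboundary over $U_{n(\underline\alpha)}$ for some
$n(\underline\alpha)\geq n$. To each subset $\Sigma\subset S$ with $r+1$ elements, attach the maximum of
the finitely many integers $n(\underline\alpha)$, $\underline\alpha\in\Sigma^{r+1}$. By \ref{conv6}(ii),
this maximum takes a constant value $n'$ for all $\Sigma$ contained in some cofinal set $S'\subset S$.
Then every $z_{\underline\alpha}$ with $\underline\alpha\in S'^{\,r+1}$ is a coboundary over $U_{n'}$.
Subtracting a coboundary of $D_{n'}(S')$ removes the component of \v{C}ech degree $r$ and leaves the lower
ones equal to zero. This completes the induction.

For $r=q+2$, the cocycle obtained is zero, since $C^s=0$ for $s<-1$. So $z$ dies over some $U_n$. Hence
$\varinjlim_nC^\bullet(Y,U_n)$ is acyclic, which is the comparison property.

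\end{document}
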